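\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Waff}{W^{\mathrm{aff}}}
\newcommand{\Wext}{\widetilde{W}^{\mathrm{aff}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
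\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[The quantum Toda lattice via difference operators]{The Fourier transform for the quantum Toda lattice via difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Lonergan's description of modules over the quantum Toda lattice of a reductive group, by letting the Toda lattice act on the center of the enveloping algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Toda lattice.}
Let $G$ be a connected complex reductive group, with opposite Borel subgroups $B=TN$ and $B_-=TN_-$ and Weyl group $W$. Gothic letters denote Lie algebras. Fix a character $\psi$ of $\lien$ which is nonzero on every simple root space. Put $\cO=\cO(G)$ and let $D=D(G)$ be the algebra of differential operators on $G$. Each $x\in\lieg$ gives two vector fields,
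\[
L_xf(g)=\tfrac{d}{dt}\big|_{0}f(e^{-tx}g),\qquad R_xf(g)=\tfrac{d}{dt}\big|_{0}f(ge^{tx}).
\]
Let $\liem\subset D$ be the Lie algebra spanned by the $L_x+\psi(x)$ and the $R_x-\psi(x)$ for $x\in\lien$, and put $P=D/D\liem$. The partially compactified quantum Toda lattice is the algebra\footnote{In \cite{Lo} one divides by the right ideal instead. The result is the same; see \ref{conventions}.}
\[
Toda_1(G)=\bW=P^{N\times N}=\End_D(P)^{op}.
\]

Put $S=\cO(\liet^*)$ and $Z=S^W$. The Harish-Chandra isomorphism identifies $Z$ with the bi-invariant operators on $G$, so $Z$ maps to $\bW$. The algebra $\bW$ in turn acts on $Z$, as we recall in \ref{unit}. So does $D(T)^W$, if we let a character $\lambda$ of $T$ act on $S$ as translation by $\lambda$. We will see in \ref{compare} that exactly one homomorphism
\begin{equation}\label{comparison}
D(T)^W\to Toda_1(G)
\end{equation}
intertwines these two actions, and that it is an isomorphism generically over $\liet^*/\!/W$. This is the comparison map of \cite{Lo}.

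\subsection{The Fourier transform.}
Let $X$ be the character lattice of $T$ and $\Lambda$ the root lattice. The groups $\Waff=\Lambda\rtimes W$ and $\Wext=X\rtimes W$ act on $\liet^*$. A $\Wext$-equivariant quasicoherent sheaf on $\liet^*$ is a module over
\[
A=S\#\Wext=D(T)\#W.
\]
The Fourier transform for the torus is the standard Morita equivalence
\begin{equation}\label{torus}
D(T)^W\md\;\cong\; A\md=\QCoh^{\Wext}(\liet^*),
\end{equation}
whose inverse is $M\mapsto M^W$.

A $\Waff$-equivariant sheaf $M$ has \emph{trivial isotropy} if every $\gamma\in\Waff$ acts as the identity on $M/I_\gamma M$, where $I_\gamma\subset S$ is the ideal of the fixed locus of $\gamma$. Let $\QCoh^{\Wext}(\liet^*)^{\text{``}\cI\text{''}}$ be the full subcategory of $A$-modules having a resolution by $S$-free $A$-modules with trivial isotropy. Our purpose is to give a new proof of the two theorems of \cite{Lo}.

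\begin{thm}[Lonergan]\label{thm1}
Restriction along \eqref{comparison}, followed by \eqref{torus}, is an equivalence
\[
Toda_1(G)\md\xrightarrow{\ \sim\ }\QCoh^{\Wext}(\liet^*)^{\text{``}\cI\text{''}}.
\]
For an $A$-module to lie in the right-hand category, it is enough that it have a $\Waff$-equivariant resolution by $S$-flat sheaves with trivial isotropy.
\end{thm}

Say that $M$ \emph{descends} for a finite subgroup $\Gamma\subset\Waff$ if the map $S\otimes_{S^\Gamma}M^\Gamma\to M$ is bijective. Let $\QCoh^{\Wext}(\liet^*)^{fpd}$ be the full subcategory of $A$-modules which descend for every finite parabolic subgroup of $\Waff$.

\begin{thm}[Lonergan]\label{thm2}
The same functor is an equivalence
\[
Toda_1(G)\md\xrightarrow{\ \sim\ }\QCoh^{\Wext}(\liet^*)^{fpd}.
\]
\end{thm}

\subsection{Earlier proofs, and this one.}
The proof in \cite{Lo} starts from the identification of $\bW$ with the equivariant homology of the affine Grassmannian \cite{BF}, which rests on geometric Satake. It continues with the localization theorem of \cite{GKM} and a theory of descent for groupoid ind-schemes.

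The closest work to ours is Ginzburg's \cite{Gi}. For $G$ simply connected and semisimple, he shows without geometric Satake that $\bW$ is the spherical subalgebra of a nil-Hecke algebra $\bH$, and describes its modules by a descent condition. He builds a map from the spherical subalgebra \emph{into} $\bW$. This takes the Gelfand--Graev action on $D(G/N_-)$ and the descent theorem of \cite{Lo2}. His paper also relies on the Kazhdan filtration, which is unbounded in both directions, and on the geometry of the universal centralizer. For later developments see \cite{Ga,GaGi,Li}, and for an approach to $GL_n$ by difference operators see \cite{Ka}.

We go in the opposite direction and map \emph{out of} $\bW$. Since $\bW$ acts on $Z$ and $S$ is free over $Z$, a matrix algebra $\cE$ over $\bW$ acts on $S$. Three observations identify $\cE$ with $\bH$.
\begin{enumerate}
\item $\cE$ acts by difference operators which preserve polynomials, so it lands in $\bH$.
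\item $\cE$ contains $\End_Z(S)$ by construction, and hence contains $W$ and the finite Demazure operators. Extremal matrix coefficients on $G$ supply the translations. After passing to a finite cover of $G$, these generate $\bH$.
\item Restriction to the big cell embeds $\bW$ in $D(T)$, so every proper quotient of $\bW$ is too small to be the image.
\end{enumerate}
The theorems then follow from the presentation of $\bH$. Beyond textbook material, the inputs are Kostant's theorem on Whittaker modules and the braid relations for Demazure operators. No result of \cite{Lo,Lo2,Gi,BF} is used.

Several ideas are borrowed. The isomorphism $\cE\cong\bH$ is a form of Ginzburg's theorem. The bimodule $F(P)$ of \ref{matrix} is a version of his Miura bimodule, and he also uses the functions $f_\lambda$ of \ref{transl}. Recognizing an algebra through its action on polynomials is the viewpoint of Galois orders and flag orders \cite{Ha,We}. Further credits appear where they are due.

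\section{The nil-Hecke algebra}\label{nil}

The material of this section goes back to Kostant and Kumar \cite{KK}; we include the short proofs. Our reference for affine Weyl groups is \cite{Bou}.

\subsection{}
The group $\Wext$ acts on $S$, and on its fraction field $K$, by $\gamma(p)=p\circ\gamma^{-1}$. Write $t_\lambda$ for translation by $\lambda\in X$, so that $t_\lambda(p)(\nu)=p(\nu-\lambda)$. By Dedekind's lemma, an element of $K\#\Wext$ is determined by the map $S\to K$ that it induces.

An \emph{affine coroot} is a function $a=\alpha^\vee+n\in S$, with $\alpha$ a root and $n\in\mathbb{Z}$. It has a reflection $s_a(\nu)=\nu-a(\nu)\alpha$ and a Demazure operator
\[
\partial_a=a^{-1}(1-s_a),\qquad\text{with}\quad \gamma\partial_a\gamma^{-1}=\partial_{\gamma(a)}\quad(\gamma\in\Wext).
\]
The \emph{nil-Hecke algebra} $\bH$ is the subalgebra of $K\#\Wext$ generated by $A$ and all the $\partial_a$. It acts faithfully on $S$. Let $\bH_0$ be the subalgebra generated by $S$ and the $\partial_a$.

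Let $a_i$ be the simple affine coroots, with reflections $s_i$ and Demazure operators $\partial_i$. The $s_i$ are Coxeter generators of $\Waff$, and every affine coroot is $\Waff$-conjugate to some $a_i$. We have $\Wext=\Waff\rtimes\Omega$, where $\Omega\cong X/\Lambda$ permutes the $a_i$.

\subsection{Generators and relations.}
Since $s_i=1-a_i\partial_i$, the algebra $\bH$ is generated by $S$, the $\partial_i$ and the group $\Omega$. For $p\in S$ and $\omega\in\Omega$ we have
\begin{gather}
\partial_i\,p=s_i(p)\,\partial_i+\partial_i(p),\qquad \partial_i^2=0,\qquad \partial_i\partial_j\partial_i\cdots=\partial_j\partial_i\partial_j\cdots,\label{rel1}\\
\omega\,p=\omega(p)\,\omega,\qquad \omega\,\partial_i\,\omega^{-1}=\partial_{\omega(a_i)}.\label{rel2}
\end{gather}
The braid relation occurs when $s_is_j$ has finite order $m$, and has $m$ factors on each side. After moving a fixed point of $\langle s_i,s_j\rangle$ to the origin, it is the classical relation for a finite Weyl group \cite{BGG,De}.

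\begin{lem}\label{presentation}
The relations \eqref{rel1} and \eqref{rel2} present $\bH$. Moreover, $\bH$ has a basis as a left $S$-module which is also a $K$-basis of $K\#\Wext$.
\end{lem}

\begin{proof}
Work first in the algebra defined by these relations. For $w\in\Waff$, the product $\partial_w$ along a reduced word for $w$ is independent of the word, by the braid relations. The product $\partial_i\partial_w$ equals $\partial_{s_iw}$ if $s_iw$ is longer than $w$. Otherwise $w$ has a reduced word starting with $s_i$, and the product is $0$. So the elements $\partial_w\omega$ span the algebra over $S$. In $K\#\Wext$, the element $\partial_w\omega$ is a nonzero multiple of $w\omega$ plus multiples of elements $v\omega$ with $v$ shorter than $w$. So the images of the $\partial_w\omega$ form a $K$-basis.
\end{proof}

\subsection{Operators preserving polynomials.}
The next proof is the usual analysis of poles; compare \cite{Kl}.

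\begin{lem}\label{poles}
Let $\theta\in K\#\Wext$ be supported on a single coset of $\Waff$. If $\theta(S)\subset S$, then $\theta\in\bH$. If the coset is $\Waff$ itself, then $\theta\in\bH_0$.
\end{lem}

\begin{proof}
Multiplying by an element of $\Omega$, we may assume that $\theta\in K\#\Waff$. The $\partial_w$ form a $K$-basis of $K\#\Waff$ and an $S$-basis of $\bH_0$. So it is enough to show that $\theta\in S_{(q)}\bH_0$ for every irreducible $q\in S$.

Let $k$ be the residue field of $S_{(q)}$. Each $\gamma\in\Waff$ defines a $k$-point of $\liet^*$, namely $\chi_\gamma:p\mapsto\gamma(p)\bmod q$. We have $\chi_\gamma=\chi_{\gamma'}$ exactly when $\gamma'\gamma^{-1}$ fixes the hypersurface $q=0$ pointwise. A nontrivial element of $\Waff$ fixing a hypersurface has linear part a reflection $s_\alpha$ and translation part in $\Lambda\cap\bC\alpha=\mathbb{Z}\alpha$, so it is some $s_a$. There are thus two cases.
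\begin{itemize}
\item If $q$ is proportional to no affine coroot, write $\theta=\sum b_\gamma\gamma$ with $b_\gamma\in K$.
\item If $q=a$ is an affine coroot, write $\theta=\sum(b_\gamma+c_\gamma\partial_a)\gamma$ with $b_\gamma,c_\gamma\in K$, where $\gamma$ runs over representatives of $\langle s_a\rangle\backslash\Waff$.
\end{itemize}
In both cases the points $\chi_\gamma$ which occur are distinct. In the second case $p\mapsto\partial_a\gamma(p)\bmod q$ is a derivation at $\chi_\gamma$, and it is nonzero because $\partial_a(a)=2$. By the Chinese remainder theorem in $k\otimes S$, all these evaluations and derivations are linearly independent over $k$. Suppose that the largest order of a pole of the $b_\gamma,c_\gamma$ along $q$ were $n>0$. Reducing $q^n\theta$ modulo $q$ would then give a nontrivial linear relation among them, since $q^n\theta(S)\subset qS$. So the coefficients lie in $S_{(q)}$.
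\end{proof}

\begin{cor}\label{finite}
For every finite subgroup $\Gamma\subset\Waff$ we have $\End_{S^\Gamma}(S)\subset\bH_0$.
\end{cor}

\begin{proof}
By Galois theory, $\End_{S^\Gamma}(S)\subset\End_{K^\Gamma}(K)=K\#\Gamma$.
\end{proof}

\section{Whittaker modules and difference operators}

\subsection{Kostant's theorem.}
Let $U=U\lieg$. Identify $U\liet$ with $S$ by sending $h\in\liet$ to the function $\nu\mapsto\langle\nu-\rho,h\rangle$, where $\rho$ is half the sum of the positive roots. Each central element of $U$ is congruent modulo $\lien_-U$ to a unique element of $S$, and this is the Harish-Chandra identification of the center with $Z$.

Let $Q$ be the quotient of $U$ by the left ideal generated by the $x-\psi(x)$, $x\in\lien$. It is a $(U,Z)$-bimodule. By the PBW theorem $Q\cong U\lieb_-$, so that
\begin{equation}\label{coinv}
Q/\lien_-Q=S\quad\text{as an $(S,Z)$-bimodule.}
\end{equation}
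For a $\lieg$-module $M$, let $\Wh(M)$ be the common kernel of the $x-\psi(x)$, $x\in\lien$.

\begin{thm}[Kostant \cite{Ko78}; in this form \cite{Sk}, \cite{GG}]\label{kostant}
The map $Z\to\Wh(Q)$, $z\mapsto z\cdot1$, is bijective. If the $x-\psi(x)$, $x\in\lien$, act locally nilpotently on a $\lieg$-module $M$, then the action map $Q\otimes_Z\Wh(M)\to M$ is bijective.
\end{thm}

\subsection{A matrix algebra.}\label{matrix}
Call a $D$-module $M$ \emph{bi-Whittaker} if $\liem$ acts on it locally nilpotently. The module $P$ is bi-Whittaker, because the action of $\liem$ on it is the derivative of the translation action of $N\times N$. Hence so is every quotient of $P$. The algebra $\bW$ acts on the space $M^{\liem}=\Hom_D(P,M)$ of vectors killed by $\liem$, and $P^{\liem}=\bW$.

For bi-Whittaker $M$, let $M'\subset M$ be the common kernel of the $L_x+\psi(x)$, $x\in\lien$. It is a $\lieg$-module through $R$, and $\Wh(M')=M^{\liem}$. Put $F(M)=M'/\lien_-M'$. Theorem \ref{kostant} and \eqref{coinv} give a natural isomorphism of $S$-modules
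\begin{equation}\label{F}
S\otimes_ZM^{\liem}\xrightarrow{\ \sim\ }F(M).
\end{equation}

By Chevalley's theorem \cite{C}, $S$ is free of rank $|W|$ over $Z$. So $F(P)=S\otimes_Z\bW$ is a free right $\bW$-module of that rank. Its endomorphism algebra
\[
\cE=\End_{\bW^{op}}(S\otimes_Z\bW)=S\otimes_Z\bW\otimes_Z\Hom_Z(S,Z)
\]
is a matrix algebra over $\bW$, and
\begin{equation}\label{morita}
\bW\md\to\cE\md,\qquad E\mapsto S\otimes_ZE
\end{equation}
is an equivalence. The algebra $\End_Z(S)$ maps to $\cE$, and acts on $S\otimes_ZE$ through the first factor.

The center of $G$ has character group $X/\Lambda$. It acts on $D$ by translations, fixing every $L_x$ and $R_x$. Hence $\cO$, $D$, $\bW$ and $\cE$ are graded by $X/\Lambda$. The piece $\cO_c$ is spanned by the weight vectors for right translation by $T$ with weight in the class $c$, and $D_c=\cO_c\,R(U)$.

\subsection{The polynomial representation.}\label{unit}
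We now describe the $D$-module of exponential delta functions along $N$. Let $\cB\subset D$ be the subalgebra generated by $\cO$ and $R(\lien)$. It acts on $\cO(N)$, with $f\in\cO$ acting by $f|_N$ and $R_x$ acting by $R_x+\psi(x)$. Put
\[
\delta=D\otimes_{\cB}\cO(N)=U\lieb_-\otimes\cO(N),\qquad\one=1\otimes1,
\]
where the second equality is the PBW theorem. We claim that
\begin{equation}\label{leftaction}
(L_x+\psi(x))(u\otimes\varphi)=u\otimes L_x\varphi\qquad(x\in\lien).
\end{equation}
Since $L_x$ commutes with $R(U)$, we may take $u=1$. Choose a basis $y_j$ of $\lieg$ consisting of weight vectors, and write $\Ad_{g^{-1}}x=\sum c_j(g)y_j$. Then $L_x=-\sum c_jR_{y_j}$. If $y_j\in\lieb_-$, then $c_j$ vanishes on $N$. So does $R_{y_j}(c_j)$, which is a diagonal entry of $\ad(\Ad_{g^{-1}}x)$. Hence $c_jR_{y_j}=R_{y_j}c_j-R_{y_j}(c_j)$ kills $1\otimes\varphi$. The terms with $y_j\in\lien$ lie in $\cB$. Their contribution to $L_x$ acts on $\cO(N)$ as $L_x-\psi(x)$, because $\psi$ is $\Ad N$-invariant. This proves \eqref{leftaction}.

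It follows that $\delta$ is a quotient of $P$, generated by $\one$, and that $\delta'=U\lieb_-\otimes1\cong Q$. By Theorem \ref{kostant},
\[
\delta^{\liem}=Z\one\cong Z,\qquad F(\delta)=S.
\]
This is the action of $\bW$ on $Z$. Through \eqref{morita}, it gives an action of $\cE$ on $S$.

\subsection{Difference operators.}
The proof below is the usual computation of the central characters in a tensor product with a finite-dimensional representation, as in \cite{Ko78}.

\begin{lem}\label{difference}
An element $b\in\bW_c$ acts on $Z$ by a finite sum $z\mapsto\sum_{\mu\in c}k_\mu\,t_\mu(z)$, with $k_\mu\in K$.
\end{lem}

\begin{proof}
Represent $b$ by $\sum f_iR_{u_i}$, where the $f_i$ lie in a finite-dimensional subspace $V\subset\cO_c$ stable under right translations. Consider the composite
\[
V\otimes Q\to\delta=U\lieb_-\otimes\cO(N)\to S.
\]
The first map is $f\otimes u\mapsto fR_u\one$, which is $\lieg$-linear. The second evaluates at $1\in N$ and reduces modulo $\lien_-$. It is $\lieb_-$-linear and sends $z\one$ to $z$. The composite therefore induces an $S$-linear map
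\[
\beta:E=(V\otimes Q)/\lien_-(V\otimes Q)\to S.
\]
Here $E$ is an $(S,Z)$-bimodule, with $Z$ acting through $Q$. If $v\in E$ is the class of $\sum f_i\otimes u_i$, then $b(z)=\beta(vz)$.

Filter $V$ by $\lieb_-$-submodules whose subquotients are the weight spaces $V_\mu$, each occurring once. By \eqref{coinv}, $E$ acquires a filtration whose subquotients are quotients of the bimodules $V_\mu\otimes S$. On $V_\mu\otimes S$, an element $h\in\liet$ acts as multiplication by $h+\mu(h)$. So the right action of $z$ there is the left action of $t_\mu(z)$.

The homomorphisms $Z\to K$, $z\mapsto t_\mu(z)$, are distinct for distinct $\mu$. Indeed, if two agree then $t_\mu^{-1}t_{\mu'}$ fixes $K^W$, so it lies in $W$ and is trivial. Thus $K\otimes_SE$ is killed by a product of distinct maximal ideals of $K\otimes Z$, and so is the direct sum of the corresponding eigenspaces. Write $v=\sum v_\mu$ accordingly. Then $b(z)=\sum\beta(v_\mu)\,t_\mu(z)$.
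\end{proof}

\subsection{Translations.}\label{transl}

\begin{lem}\label{translations}
For each antidominant $\lambda\in X$, some element of $\cE$ acts on $S$ as $t_\lambda$.
\end{lem}

\begin{proof}
Take the irreducible representation of $G$ with lowest weight $\lambda$ and a lowest weight vector $v$. Let $f_\lambda(g)$ be the coefficient of $v$ in the weight decomposition of $gv$. Then $f_\lambda(ntn_-)=\lambda(t)$ for $n\in N$, $t\in T$, $n_-\in N_-$. So $f_\lambda$ commutes with $L(\lien)$ and with $R(\lien_-)$, and multiplication by $f_\lambda$ defines an endomorphism of the functor $F$.

On $F(P)$ this endomorphism commutes with $\End_D(P)$, so it is an element of $\cE$. Naturality for the maps $P\to\delta$ shows that this element acts on $F(\delta)=S$ as $f_\lambda$ does. Now $f_\lambda R_h=(R_h-\lambda(h))f_\lambda$ for $h\in\liet$, and $f_\lambda\one=\one$ because $f_\lambda|_N=1$. Hence $f_\lambda$ acts on $S$ as $t_\lambda$.
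\end{proof}

\section{The big cell}

\subsection{}
In this section we show that $\bW$ loses nothing on restriction to the big cell. Let $\liek=L(\lien)\oplus R(\lien)$, and define $\Psi(L_y+R_x)=\psi(x)-\psi(y)$. Thus $\liem$ consists of the $\xi-\Psi(\xi)$ with $\xi\in\liek$. Fix a basis $\xi_j$ of $\liek$, and representatives $\dot w\in G$ of the elements of $W$.

\begin{lem}\label{schubert}
Every associated prime of the $\cO$-module $P$ is the ideal of some $\overline{BwB}$.
\end{lem}

\begin{proof}
The symbols $\sigma(\xi_j)$ cut out in $T^*G$ the union of the conormal bundles of the $N\times N$-orbits. Each conormal bundle has dimension $\dim G$, and the orbits are the $Nt\dot wN$ with $t\in T$, $w\in W$. So this locus has dimension $\dim G+\dim T=\dim T^*G-\dim\liek$. The Koszul complex of the $\sigma(\xi_j)$ is therefore exact in positive degrees. It is the associated graded, for the order filtration, of the Chevalley--Eilenberg complex $D\otimes\bigwedge^\bullet\liem$, whose zeroth homology is $P$. Hence
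\[
\gr P=\cO(T^*G)/(\sigma(\xi_j))_j .
\]
Each graded piece of the right side is a finitely generated $B\times B$-equivariant $\cO$-module. Its finitely many associated primes are stable under the connected group $B\times B$, so they are ideals of varieties $\overline{BwB}$. Finally, an associated prime of $P$ is associated to some graded piece.
\end{proof}

\subsection{Torsion.}
We now rule out the small cells, by the stabilizer argument familiar from the uniqueness of Whittaker models \cite{Sh}.

\begin{prop}\label{torsionfree}
The $\cO$-module $P$ is torsion-free.
\end{prop}

\begin{proof}
Suppose not, and let $\fp\neq0$ be maximal among the associated primes of $P$. By Lemma \ref{schubert} it is the ideal of $Y=\overline{BwB}$, where $w$ is not the longest element. The elements of $P$ killed by $\fp$ form a nonzero $N\times N$-stable subspace, which contains an invariant vector $m\ne0$. Thus $\xi m=\Psi(\xi)m$ for $\xi\in\liek$. By maximality, the annihilator of $m$ in $\cO$ is exactly $\fp$.

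We claim that $\Psi(\xi)=0$ whenever $\xi\in\liek$ vanishes at a point $g\in BwB$. The $N\times N$-orbits in $BwB$ all have the same dimension, so the stabilizers form a subbundle of $BwB\times\liek$. Extend $\xi$ to a local section of this subbundle and clear denominators. We obtain $\varphi_j\in\cO$ such that $\sum\varphi_j(g)\xi_j=\xi$ and the vector field $v=\sum\varphi_j\xi_j$ vanishes on $Y$. In a global frame $\eta_i$ of vector fields on $G$, we then have $v=\sum f_i\eta_i$ with $f_i\in\fp$. Computing $vm$ from the two expressions gives
\[
\sum\varphi_j\Psi(\xi_j)\,m=vm=-\sum\eta_i(f_i)\,m .
\]
The two coefficients of $m$ therefore agree on $Y$, and at $g$ we get $\Psi(\xi)=-\sum\eta_i(f_i)(g)$.

Let $J$ be the maximal ideal of $g$. The sum $\sum\eta_i(f_i)(g)$ is the trace of $v$ on $J/J^2$. Now $v$ maps $J/J^2$ into the image of $\fp$. On that image $v$ agrees with $\xi$, since each $\xi_j$ preserves $\fp$ and so $(v-\xi)\fp\subset J\fp$. As $\xi$ is locally nilpotent on $\cO$, the operator $v$ is nilpotent on $J/J^2$. Its trace is zero, which proves the claim.

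Choose a simple root $\alpha$ with $w\alpha>0$, and a root vector $e_\alpha$. For $t\in T$ and $g=t\dot w$, the vector field $L_{\Ad_ge_\alpha}+R_{e_\alpha}$ lies in $\liek$ and vanishes at $g$. The claim gives
\[
\psi(e_\alpha)=(w\alpha)(t)\,\psi(\Ad_{\dot w}e_\alpha)\qquad\text{for all }t\in T.
\]
This is impossible, because $\psi(e_\alpha)\neq0$ and $w\alpha$ is a nontrivial character.
\end{proof}

\begin{cor}\label{embedding}
The algebra $\bW$ embeds in $D(T)$.
\end{cor}

\begin{proof}
This is Kostant's realization of the Toda lattice on the big cell \cite{Ko79}. Let $G^\circ=N\dot w_0TN\cong N\times T\times N$, where $w_0$ is the longest element. The vector fields in $L(\lien)$ and $R(\lien)$ act along the first and third factors respectively. Hence
\[
\cO(G^\circ)\otimes_{\cO}P=D(G^\circ)/D(G^\circ)\liem=\cO(N)\otimes D(T)\otimes\cO(N),
\]
and the algebra of $N\times N$-invariants here is $D(T)$. Restriction to $G^\circ$ gives an algebra map $\bW\to D(T)$, which is injective by Proposition \ref{torsionfree}.
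\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{The image and the kernel.}
Let $\pi:\cE\to\End_{\bC}(S)$ be the action of \ref{unit}.

\begin{thm}\label{iso}
The map $\pi$ is an isomorphism of $\cE$ onto $\bH$.
\end{thm}

\begin{proof}
\emph{The image lies in $\bH$.} The piece $\cE_c$ is spanned by the elements $p\otimes b\otimes\ell$ with $p\in S$, $b\in\bW_c$ and $\ell\in\Hom_Z(S,Z)$. Such an element acts on $S$ by $q\mapsto p\,b(\ell(q))$. We have $\ell\in\End_Z(S)\subset K\#W$. By Lemma \ref{difference}, the operator is therefore an element of $K\#\Wext$ supported on the coset of $\Waff$ labelled by $c$. It preserves $S$, so it lies in $\bH$ by Lemma \ref{poles}.

\emph{The image contains $A$.} It contains $\End_Z(S)$, and hence $S$ and $W$. By Lemma \ref{translations} it contains $t_\lambda$ for antidominant $\lambda$. Conjugating by $W$ gives every $t_\lambda$.

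\emph{The image contains every $\partial_a$.} It contains $\partial_{\alpha^\vee}\in\End_Z(S)$ for each root $\alpha$, and so it contains
\[
t_\lambda\,\partial_{\alpha^\vee}\,t_\lambda^{-1}=\partial_{\alpha^\vee-\langle\lambda,\alpha^\vee\rangle}\qquad(\lambda\in X).
\]
If $[G,G]$ is simply connected then $\langle X,\alpha^\vee\rangle=\mathbb{Z}$, and these are all the $\partial_a$. In general, choose a finite central cover $\widetilde G\to G$ with simply connected derived group. The algebra $D(G)$ is the sum of the graded pieces $D(\widetilde G)_c$ with $c\in X/\Lambda$. The same then holds for $\bW$ and $\cE$, compatibly with the actions on $S$. We know that $\partial_a$ is the image of an element of $\cE(\widetilde G)$. By the first step, different graded pieces give operators supported on different cosets of $\Waff$. So $\partial_a$ is the image of the component of degree $0$, which lies in $\cE(G)$.

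\emph{The kernel is zero.} We use the following standard facts on Gelfand--Kirillov dimension \cite{KL}. It does not increase on passing to a subalgebra, and is unchanged on passing to a matrix algebra. It drops by at least one on dividing a domain by a nonzero ideal \cite[Proposition 3.15]{KL}. Finally, $\GK D(T)=2r$, where $r=\dim T$.

Let $I\subset\bW$ be the annihilator of the module $Z$. Then $\pi(\cE)$ is a matrix algebra over $\bW/I$. It contains $D(T)\subset A$, so $\GK\bW/I\ge2r$. By Corollary \ref{embedding}, $\bW$ is a domain with $\GK\bW\le 2r$. Hence $I=0$, and $\pi$ is injective.
\end{proof}

\subsection{The comparison map.}\label{compare}
Let $e=|W|^{-1}\sum_{w\in W}w\in\End_Z(S)$. It projects $S\otimes_Z\bW$ onto $\bW$, so $e\cE e=\bW$. Theorem \ref{iso} now gives
\[
D(T)^W\cong eAe\subset e\bH e\cong\bW,
\]
compatibly with the actions on $eS=Z$. This is the map \eqref{comparison}. It is the only homomorphism compatible with these actions, since $\bW$ acts faithfully on $Z$. It is the identity on $Z$. It becomes an isomorphism after applying $K^W\otimes_Z(-)$, because $K\otimes_SA=K\otimes_S\bH$.

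By \eqref{morita}, the functor $E\mapsto S\otimes_ZE$ is an equivalence from $\bW\md$ to $\bH\md$. The $D(T)^W$-module $(S\otimes_ZE)^W$ is $E$, restricted along \eqref{comparison}. So this equivalence turns the functor of Theorems \ref{thm1} and \ref{thm2} into the forgetful functor
\begin{equation}\label{forget}
\bH\md\to A\md .
\end{equation}
It remains to show that \eqref{forget} is fully faithful and to find its essential image.

\subsection{Finite parabolic descent.}\label{fpd}
For the arguments of this paragraph, compare \cite{Gi,Lo2}. Let $M$ be an $\bH_0$-module and $\Gamma\subset\Waff$ a finite parabolic subgroup. The group $\Gamma$ fixes a point and is generated by reflections, so $S$ is free of finite rank over $S^\Gamma$ by Chevalley's theorem. By Corollary \ref{finite}, $M$ is a module over the matrix algebra $\End_{S^\Gamma}(S)$. It therefore has the form $S\otimes_{S^\Gamma}M_0$, with this algebra acting through $S$, and taking invariants gives $M_0=M^\Gamma$. Thus \emph{every $\bH_0$-module descends for $\Gamma$}.

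In particular, take $\Gamma=\langle s_a\rangle$. Then $M=S\otimes_{S^{s_a}}M^{s_a}$, and $\partial_a$ acts by
\begin{equation}\label{demazure}
\partial_a(pm)=\partial_a(p)\,m\qquad(p\in S,\ m\in M^{s_a}).
\end{equation}
So an $A$-linear map between $\bH$-modules commutes with every $\partial_a$, and \eqref{forget} is fully faithful.

Conversely, let $M$ be an $A$-module which descends for every finite parabolic subgroup. Descent for $\langle s_a\rangle$ allows us to \emph{define} an operator $\partial_a$ on $M$ by \eqref{demazure}. The definition gives $\gamma\partial_a\gamma^{-1}=\partial_{\gamma(a)}$ on $M$, so the relations \eqref{rel2} hold. Each relation in \eqref{rel1} involves only reflections from one finite parabolic subgroup $\Gamma$, namely $\langle s_i\rangle$ or $\langle s_i,s_j\rangle$. On $M=S\otimes_{S^\Gamma}M^\Gamma$, the operators in that relation act through the first factor. So the relation holds on $M$ because it holds on $S$. By Lemma \ref{presentation}, $M$ is an $\bH$-module. This structure extends that of $A$, since $1-a_i\partial_i=s_i$ on $M$. Theorem \ref{thm2} is proved.

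\subsection{Derived isotropy.}
Every $\bH$-module $M$ has trivial isotropy. To see this, let $\gamma\in\Waff$. If $\gamma$ has no fixed point then $I_\gamma=S$ and there is nothing to check. Otherwise its fixed locus is an affine subspace defined over $\mathbb{R}$, and $\gamma$ is a product of reflections $s_a$ whose hyperplanes contain that subspace \cite[Ch.~V, \S3.3]{Bou}. For each of these we have $a\in I_\gamma$, so $(1-s_a)M=a\partial_aM\subset I_\gamma M$.

By Lemma \ref{presentation}, free $\bH$-modules are free over $S$. A free resolution over $\bH$ therefore shows that every $\bH$-module lies in $\QCoh^{\Wext}(\liet^*)^{\text{``}\cI\text{''}}$.

Conversely, suppose that an $A$-module $M$ has a $\Waff$-equivariant resolution $M_\bullet$ by $S$-flat sheaves with trivial isotropy. Each $M_n$ embeds in the $K\#\Waff$-module $K\otimes_SM_n$. Trivial isotropy says that $(1-s_a)M_n\subset aM_n$, so $M_n$ is stable under every $\partial_a$. Thus $M_n$ is an $\bH_0$-module, and by \ref{fpd} it descends for every finite parabolic $\Gamma$. The functor $S\otimes_{S^\Gamma}(-)^\Gamma$ is exact, so $M=\operatorname{coker}(M_1\to M_0)$ descends as well. By \ref{fpd} again, $M$ lies in the essential image of \eqref{forget}. Theorem \ref{thm1} is proved.

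\subsection{A remark on conventions.}\label{conventions}
We close by checking that two choices we made do not affect the theorems.

First, \cite{Lo} defines the Toda lattice using $D/\liem D$. There is an anti-automorphism of $D$ which sends $f(g)$ to $f(g^{-1})$ and exchanges $R_x$ with $-L_x$. It preserves $\liem$ and fixes $Z$, so it identifies that algebra with $\bW^{op}$. Now let $\iota$ be the anti-automorphism of $K\#\Wext$ which fixes $K$ and sends $\gamma$ to $\det(\gamma)\gamma^{-1}$, where $\det$ is taken on the linear part. It fixes every $\partial_a$, so it preserves $\bH$, and it sends $e$ to the sign idempotent $e_-$. Let $\Delta$ be the product of the positive coroots. Then $e_-\Delta=\Delta e$ and $\Delta^{-1}e_-=e\Delta^{-1}$ both lie in $\End_Z(S)\subset\bH$. Hence $h\mapsto\Delta^{-1}\iota(h)\Delta$ is an anti-automorphism of $e\bH e$ fixing $Z$. So $\bW^{op}\cong\bW$ by an isomorphism which is the identity on $Z$.

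Second, the comparison map of \cite{Lo} is specified as a map of Hopf algebroids over $\liet^*/\!/W$, and such a map intertwines the actions on the base $Z$. The action of \ref{unit} is essentially the only possible one. Indeed, any action of $\bW$ on $Z$ extending multiplication gives an action of $\bH$ on $S$ extending multiplication. An element $\gamma\in\Wext$ must then act by $p\mapsto u_\gamma\,\gamma(p)$ with $u_\gamma\in S^\times=\bC^\times$. Trivial isotropy forces the character $u$ to be trivial on $\Waff$, so $u$ is given by a central element of $G$. By \eqref{demazure}, the action is ours, twisted by the automorphism of $\bW$ that this central element induces. The comparison map changes by the same automorphism, and Theorems \ref{thm1} and \ref{thm2} hold as stated.

\end{document}
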